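\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Subgroup growth of lattices with a power saving error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubotzky and Nikolov showed, under the Generalized Riemann Hypothesis, that the logarithm of the number of congruence subgroups of index at most $n$ in an arithmetic group is asymptotic to $\gamma(\log n)^2/\log\log n$. Under the same hypothesis we determine this logarithm up to $O((\log n)^{2-\delta+\eps})$, with an explicit $\delta>0$ depending only on the root system. The main term oscillates, with frequencies given by the zeros of the Riemann zeta function.

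As an application, let $H$ be a split simple real Lie group of rank at least 2. Then all non-uniform lattices of $H$ have the same subgroup growth up to a power saving error if and only if the Dynkin diagram of $H$ has no symmetries.
\end{abstract}

\section{Introduction}

Let $H$ be a connected simple linear Lie group of real rank at least 2 and let $\Gamma$ be a non-uniform lattice in $H$. Write $s_n(\Gamma)$ for the number of its subgroups of index at most $n$. Let $l$ be the rank of the irreducible absolute root system attached to $H$, and let $R$ be its \emph{ratio}: the number of positive roots divided by $l$. Thus $2R$ is the Coxeter number. Put
\[
\sigma=\sqrt{R(R+1)}-R,\qquad \gamma=\frac{\sigma^2}{4R^2},\qquad
\delta=\frac12-\frac12\sqrt{\frac{R}{R+1}} .
\]
Building on work of Goldfeld, Lubotzky and Pyber \cite{GLP}, Lubotzky and Nikolov \cite{LN} proved that
\begin{equation}\label{old}
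\log s_n(\Gamma)=(\gamma+o(1))\frac{(\log n)^2}{\log\log n},
\end{equation}
conditionally in the case of $D_4(\mathbb C)$. This raises two questions. How accurately can $\log s_n(\Gamma)$ be computed? And to what accuracy is it independent of $\Gamma$?

By GRH we mean the Riemann Hypothesis for all Dedekind zeta functions. Proofs of GRH have recently been announced; see \cite{Liu} and the work of Alp\"oge and of OpenAI discussed there. We have not verified them, so we display GRH as a hypothesis. Granting them, it can be deleted both from \cite{LN} and from every statement below.

\begin{theorem}\label{t1}
Assume GRH and let $\eps>0$.

\textup{(i)} For every non-uniform lattice $\Gamma$ of $H$,
\[\log s_n(\Gamma)=\Psi(\log n)+O\big((\log n)^{2-\delta+\eps}\big),\]
where $\Psi$ is the function attached to $\Gamma$ in \eqref{Psi} below.

\textup{(ii)} If $H$ is absolutely simple and its Dynkin diagram has no symmetries, then any two non-uniform lattices of $H$ satisfy
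\[\log s_n(\Gamma_1)-\log s_n(\Gamma_2)=O\big((\log n)^{2-\delta+\eps}\big).\]

\textup{(iii)} If $H$ is split over $\mathbb R$ and its Dynkin diagram has a symmetry, then it has two non-uniform lattices for which this difference is $(\log n)^{2-o(1)}$.
\end{theorem}

Like \eqref{old}, this comes from a count of congruence subgroups. Let $G$ be a simply connected, absolutely simple group over a number field $k$, of absolute rank $l$ and ratio $R$, with a fixed embedding in a general linear group. Let $S$ be a finite set of places, containing the archimedean ones, such that $\Gamma=G(\mathcal O_S)$ is infinite. Let $C_n(\Gamma)$ be the number of congruence subgroups of $\Gamma$ of index at most $n$.

Lubotzky \cite{Lu} found the order of magnitude of $\log C_n(\Gamma)$. The constant $\gamma$ was conjectured in \cite{GLP} and established there for $\mathrm{SL}_2(\Z)$. The main theorem of \cite{LN}, Theorem 2, says that under GRH $\log C_n(\Gamma)$ equals the right side of \eqref{old}. The upper bound was later made uniform in certain families \cite{BL}. We know of no estimate in the literature for the $o(1)$.

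Our main term needs some notation. Let $E$ be the least Galois extension of $k$ over which $G$ is an inner form, and let $U\le\hat\Z^\times$ be the image of the cyclotomic character of $E$. Let $\mu$ be the Haar measure of $U$ of total mass $l/[E:k]$, regarded as a measure on $\hat\Z^\times$, and put
\[\kappa=l\,[E\cap\Q^{\rm ab}:\Q]/[E:k].\]
We also allow $\Gamma$ to be a finite direct product of groups of this kind. Then $R$ is the least of their ratios, and $\mu$ and $\kappa$ are summed over the factors of ratio $R$.

A \emph{tower} is a sequence of reals $z_1\ge z_2\ge\dots\ge0$ which is eventually zero. A \emph{weight} is a finitely supported family $b=(b_m)$, indexed by the prime powers $m>1$, such that $(b_q,b_{q^2},\dots)$ is a tower for every prime $q$. With $\Lambda$ the von Mangoldt function and $x\in\hat\Z$, put
\[
|b|=\sum_m\Lambda(m)b_m,\qquad \ip{b}{b'}=\sum_m\Lambda(m)b_mb'_m,\qquad
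f_b(x)=\exp\sum_{m\mid x}\Lambda(m)b_m,
\]
\[
Z(b)=\int f_b(u-1)\,d\mu(u),\qquad
L(b)=\int \Li(f_b(u-1))\log f_b(u-1)\,d\mu(u).
\]
Here $\Li(x)=\int_2^x dt/\log t$ for $x\ge2$ and $\Li(x)=0$ otherwise. Both integrals against $\mu$ are finite sums. Define
\begin{equation}\label{Psi}
\Psi(N)=\sup\big\{\tau L(b)-\tau^2\ip bb\ :\ b\text{ a weight},\ \tau>0,\ RZ(b)+\tau|b|\le N\big\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{t2}
Assume GRH. For every $\eps>0$:

\textbf{A.} $\log C_n(\Gamma)\le\Psi(\log n)+O((\log n)^{2-\delta+\eps})$,

\textbf{B.} $\log C_n(\Gamma)\ge\Psi(\log n)-O((\log n)^{2-\delta+\eps})$.
\end{theorem}

For simple $G$ the function $\Psi$ sees only the root system, the degree $[E:k]$ and the field $E\cap\Q^{\rm ab}$. For example:

\begin{corollary}
Assume GRH. If $k\cap\Q^{\rm ab}=\Q$, then
\[
\log C_n(\mathrm{SL}_d(\mathcal O_S))=\log C_n(\mathrm{SL}_d(\Z))+O\Big((\log n)^{\frac32+\frac12\sqrt{d/(d+2)}+\eps}\Big).
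\]
\end{corollary}

The supremum \eqref{Psi} can be evaluated prime by prime. For a prime $q$ and a tower $z$ let
\begin{equation}\label{beta}
\beta_q(z)=\log\Big(\frac{q-2}{q-1}+\sum_{j\ge1}q^{z_1+\dots+z_j-j}\Big)-\sigma^2\log q\sum_{j\ge1}\Big(z_j^2+\frac{z_j}R\Big),
\end{equation}
and let $\beta_q=\sup_z\beta_q(z)$. We shall see that $\beta_q=\log\frac q{q-1}+q^{1-1/\sigma}+O(q^{-1/\sigma})$. Note that $\sigma<1/2$.

\begin{theorem}\label{t3}
Put $Y=\frac{\sigma}{1-\sigma}\log N$ and let $y$ be the largest prime with $\theta(y):=\sum_{q\le y}\log q\le Y$. Then, unconditionally,
\[
\frac{\gamma N^2}{\Psi(N)}=\log\frac{N}{2e\kappa R(1-\sigma)}-\sum_{q\le y}\beta_q+O(Y^{\sigma-1}).
\]
\end{theorem}

\begin{corollary}\label{zeros}
Assume GRH. Let $Y=\frac{\sigma}{1-\sigma}\log\log n$ and let $W(x)=\sum_\rho x^{\rho-1/2}/|\rho|^2$, summed over the non-trivial zeros of $\zeta$. Then
\begin{align*}
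\frac{\gamma(\log n)^2}{\log C_n(\Gamma)}={}&\log\log n-\log\log Y-\log\kappa-c_R+\int_Y^\infty\frac{x^{1-1/\sigma}}{\log x}\,dx\\
&-\frac{2+W(Y)}{\sqrt Y\log Y}+O\Big(\frac1{\sqrt Y\log^2Y}\Big),
\end{align*}
where $c_R=\gamma_0+\log(2eR(1-\sigma))+\sum_q\big(\beta_q-\log\frac q{q-1}\big)$ and $\gamma_0$ is Euler's constant.
\end{corollary}

These results pass to lattices in semisimple groups over local fields of characteristic 0.

\begin{theorem}\label{t4}
Let $\Gamma$ be an irreducible lattice in such a group, of rank at least 2 and without compact factors. Assume GRH, and assume that the arithmetic group associated with $\Gamma$ has finite congruence kernel. Then Theorem \ref{t2} and Corollary \ref{zeros} hold with $s_n(\Gamma)$ in place of $C_n(\Gamma)$.
\end{theorem}

The hypotheses are those of \cite[Theorem 3]{LN}. As in \cite{GLP} and \cite{LN}, the upper bound is proved by reducing to abelian groups and then solving an extremal problem. The reduction in \cite{LN} loses a bounded index at each prime of the level. This costs about $(\log n/\log\log n)^2$ in $\log C_n$, which is far more than we can afford. The following dichotomy shows that a bounded index is lost only at primes which pay for it with a power of $p$. Here $\Phi_j$ is the $j$-th cyclotomic polynomial, and $H^+$ is the subgroup generated by the $p$-elements of $H$.

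\begin{theorem}\label{t5}
Let $2R\ge2$ be an integer. Let $\bG$ be a simply connected semisimple group over $\Fp$ whose absolutely simple factors have ratio at least $R$, with $p$ large in terms of $\dim\bG$. Let $a$ be the sum of the ranks of the split $\Fp$-simple factors of ratio $R$. For every $H\le\bG(\Fp)$ there is an integer $0\le r\le a$ such that one of the following holds.

\textup{(I)} $H/H^+$ is a quotient of $(\Z/(p-1))^r$, and $[\bG(\Fp):H]\ge p^{Rr}$.

\textup{(II)} $H/H^+$ has a normal subgroup of bounded index which is a quotient of $(\Z/(p-1))^r\times\prod_{j\mid j_0}(\Z/\Phi_j(p))^{d_j}$. Moreover, with $d=\max d_j$,
\[
[\bG(\Fp):H]\gg p^{Rr+R\sum_jd_j\varphi(j)}\quad\text{and}\quad[\bG(\Fp):H]\gg p^{Rr+(R+\frac14)d+\frac14}.
\]
The integer $j_0$ and all the bounds depend only on $\dim\bG$.
\end{theorem}

The extremal problem also needs a new treatment, since \cite[Theorem 5]{GLP} gives only the leading term. Ours rests on the identity $\sigma^2(z^2+z/R)=z-1+(1-\sigma z)^2$, which shows how much is lost by deviating from the optimum. The device of optimizing one prime at a time against a common multiplier is borrowed from Ramanujan's work on highly composite numbers \cite{Ra}.

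Section \ref{upper} deduces Theorem \ref{t2}\textbf{A} from Theorems \ref{t3} and \ref{t5} and Proposition \ref{key}. Theorem \ref{t5} is proved in Section \ref{finite}, and the other two in Section \ref{extremal}. Section \ref{lower} contains the lower bound, Section \ref{lattices} the applications to lattices, and Section \ref{remarks} some remarks.

\section{The upper bound: reduction to Theorem \ref{t5}}\label{upper}

\subsubsection*{Notation}
Logarithms are natural, $p$ and $q$ are primes, and $N=\log n$ tends to infinity. Implied constants may depend on $\Gamma$ and on a small $\eps>0$. We often use
\[
1-2\sigma=\frac{\sigma^2}R,\qquad 1-\delta=\frac1{2(1-\sigma)},\qquad\frac\delta{1-\delta}=1-2\sigma<\frac1{4R}.
\]

By strong approximation \cite[Theorem 7.12]{PR}, $C_n(\Gamma)$ counts open subgroups of $K=\prod_{v\notin S}G(\mathcal O_v)$, or of the product of these groups over the factors of $\Gamma$. Collecting the places above each $p$, write $K=\prod_pK_p$, where $K_p\le\mathrm{GL}_{n_1}(\Z_p)$ for a fixed $n_1$. Fix a large $p_0$. For $p>p_0$ the reduction of $K_p$ modulo $p$ is a group $\bG(\Fp)$ as in Theorem \ref{t5}, and we let $a(p)$ be its invariant $a$. Put $a(p)=0$ for $p\le p_0$.

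Let $M(b)$ be the least common multiple of the support of a weight $b$. Then $f_b(x)=\sum_{e\mid x}h(e)$, where $h\ge0$ is multiplicative and supported on the divisors of $M(b)$. Let $du$ be the Haar probability measure of $\hat\Z^\times$. We have $d\mu\le\kappa\,du$, with equality on $\{u\equiv1\bmod c_0\}$ for some fixed $c_0$. Hence
\begin{equation}\label{Zstar}
Z^*(b):=\int f_b(u-1)\,du=\sum_e\frac{h(e)}{\varphi(e)}\quad\text{satisfies}\quad \frac{\kappa}{c_0}Z^*(b)\le Z(b)\le\kappa Z^*(b).
\end{equation}
A pair $(b,\tau)$ is \emph{admissible} if it satisfies the constraint in \eqref{Psi}. Its \emph{value} is $V(b,\tau)=\tau L(b)-\tau^2\ip bb$. A weight $b$, depending on $N$, is \emph{regular} if
\[\log M(b)\ll\log N\quad\text{and}\quad|b|\sim(\log N)/(1-\sigma).\]
For a weight $\lambda$ and $x\ge0$ let $F(\lambda,x)$ be the maximum of $\ip\nu{\lambda-\nu}$ over the weights $\nu$ with $|\nu|\le x$. By Lagrange multipliers the maximum over all non-negative families is attained at
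\begin{equation}\label{nu}
\nu_m=\tfrac12\max(\lambda_m-\xi,0)\quad\text{for some }\xi\ge0,
\end{equation}
and this family is a weight.

\begin{lemma}\label{ab}
Let $A=\prod_i\Z/x_i$ and $\lambda_m=\#\{i:m\mid x_i\}$. The logarithm of the number of subgroups of $A$ of index at most $e^x$ is $F(\lambda,x)+O(\log|A|)$.
\end{lemma}
\begin{proof}
The isomorphism types of quotients of $A$ correspond in the same way to the integer weights $\nu\le\lambda$, and such a quotient has order $e^{|\nu|}$. There are at most $\prod_m(1+\lambda_m)\le|A|$ types. By Birkhoff's formula (see \cite{Bu}) and duality, the number of subgroups with quotient of type $\nu$ is
\[
\prod_{m=q^j}q^{\nu_{qm}(\lambda_m-\nu_m)}\genfrac[]{0pt}{}{\lambda_m-\nu_{qm}}{\nu_m-\nu_{qm}}_q .
\]
Each factor lies between $q^{\nu_m(\lambda_m-\nu_m)}$ and four times this, and equals 1 if $\lambda_m=0$. So the product is $\exp(\ip\nu{\lambda-\nu}+O(\log|A|))$. Rounding down the entries of \eqref{nu} lowers $\ip\nu{\lambda-\nu}$ by at most $|\lambda|=\log|A|$.
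\end{proof}

The next lemma is the only use of GRH in Theorem \ref{t2}.

\begin{lemma}\label{primes}
Assume GRH. If $b$ is regular and $\mathcal P=\{p:p\le f_b(p-1)\}$, then
\begin{align*}
\sum_{p\in\mathcal P}a(p)\log p&=Z(b)+O(N^{1-\delta+\eps}),\\
\sum_{p\in\mathcal P}a(p)\log f_b(p-1)&=L(b)+O(N^{1-\delta+\eps}).
\end{align*}
\end{lemma}
\begin{proof}
Both sides are additive over the factors of ratio $R$, so let $G$ be simple. By Lang's theorem, a place $v$ above $p>p_0$ gives a split factor of $\bG$ exactly when it has degree one and splits completely in $E$. Thus $a(p)$ is $l/[E:k]$ times the number of degree one primes of $E$ above $p$. The root discriminant of $E(\zeta_d)$ is $O(d)$. So the effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Se}, applied to $E(\zeta_d)/E$, gives for all $d,x\ge1$
\[
\sum_{p\le x,\ d\mid p-1}a(p)=\mu\{u:d\mid u-1\}\Li(x)+O(\sqrt x\log2dx).
\]
With the factor $\log p$ inserted, the same holds with $x$ in place of $\Li(x)$ and one more logarithm in the error.

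Now $M=M(b)$ has $N^{o(1)}$ divisors. For each $e\mid M$, detect the condition $\gcd(p-1,M)=e$ by M\"obius inversion and take $x=f_b(e)$. Since $\sqrt x\le\exp(|b|/2)=N^{1-\delta+o(1)}$, summing over $e$ gives the lemma.
\end{proof}

The following result is proved in Section \ref{keypf}.

\begin{proposition}\label{key}
Let $\lambda$ be a weight and $\sqrt N\le T\le N$, both depending on $N$. Suppose that

\textup{(a)} $F(\lambda,N-T)\ge(\gamma-o(1))N^2/\log N$, and

\textup{(b)} $\ip b\lambda\le T/R+o(N)$, uniformly for all weights $b$ with $Z(b)\le N$.

\noindent Then there is an admissible pair $(b,\tau)$ with $b$ regular, $\tau\asymp N/\log N$, $\tau b\le\lambda$, $RZ(b)=T$ and
\[F(\lambda,N-T)=\tau\ip b\lambda-\tau^2\ip bb.\]
\end{proposition}

We also need the theorem of Larsen and Pink \cite{LaP}, in the form given in \cite[Corollary 3.1]{LiP} and used in \cite{LN}.

\begin{theorem}[Larsen--Pink]\label{lp}
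Let $H\le\mathrm{GL}_{n_1}(\Fp)$. Then $H/O_p(H)$ has a normal subgroup, of index bounded in terms of $n_1$, which is a central product of an abelian $p'$-group and of quasisimple groups of Lie type in characteristic $p$.
\end{theorem}

For large $p$ the product of these quasisimple groups is $H^+/O_p(H)$.

\subsubsection*{The reductions}
Steps 1 and 2 are a variant of the opening steps of \cite[\S2]{LN}.
\medskip

\textbf{Step 1.} Let $H\le K$ be open of index at most $n$. By the level versus index lemma \cite[Lemma 1.1]{GLP}, $H$ contains the principal congruence subgroup of some level $m_0\le n^{O(1)}$. We fix $m_0$ and replace $K$ and the $K_p$ by their reductions modulo $m_0$. Then $\log|K|\ll N$, and the number $t$ of primes $p\mid m_0$ is $O(N/\log N)$.

Every subgroup of every $K_p$ is generated by boundedly many elements (see \cite[\S2]{LN} and \cite[\S5]{GLP}). So there are $e^{O(N)}$ choices for $m_0$, for the projections $H_p$ of $H$ to $K_p$, and for the intersections $I_p=H\cap K_p$. Fix the choice which is shared by the most subgroups $H$, and put
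\[T_p=\log[K_p:H_p],\qquad T=\sum_pT_p\le N.\]

\textbf{Step 2.} For $p\le p_0$ we let $H_p^+$ mean $O_p(H_p)$. We claim that $H_p^+I_p/I_p$ is a $p$-group for all $p$.

Let $p>p_0$. By Goursat's lemma $H_p/I_p$ is a quotient of a subdirect product of the groups $H_{p_1}$ with $p_1\ne p$. By Theorem \ref{lp} its non-abelian composition factors have bounded order or are of Lie type in another characteristic. As $p_0$ is large, none is of Lie type in characteristic $p$. Hence the normal subgroup $H_p^+/O_p(H_p)$ has trivial image in $H_p/I_pO_p(H_p)$, which proves the claim.

Put $H^+=\prod H_p^+$ and $I=\prod I_p$. Then $H^+I/I$ is nilpotent of bounded rank and of derived length $O(\log N)$, and $H/I$ supplements it in $HH^+/I$. A soluble normal subgroup of rank $r$ and derived length $j$ in a finite group $X$ has at most $|X|^{3r^2+jr}$ supplements \cite[Lemma 5.1]{GLP}. So, up to a factor $e^{O(N\log N)}$, it suffices to count the images $\bar H$ of $H$ in
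\[X=\prod_pX_p,\qquad X_p=H_p/H_p^+.\]
They have index at most $e^{N-T}$.
\medskip

\textbf{Step 3.} For $p>p_0$ apply Theorem \ref{t5} to the image of $H_p$ in $\bG(\Fp)$. It assigns to $p$ a type, I or II, and an abelian normal subgroup $A_p$ of bounded index in $X_p$, with $A_p=X_p$ in type I. It also exhibits $A_p$ as a quotient of a product of boundedly many cyclic groups. Primes $p\le p_0$ are declared to have type II, with $A_p=1$ and no cyclic groups. Let $A=\prod A_p$, and let $t'$ be the number of primes of type II.

We claim that at most $e^{O(tt'+N)}$ subgroups $\bar H$ meet $A$ in a given subgroup $B$. Since $|X/A|=e^{O(t')}$, there are $e^{O(t'^2)}$ choices for $\Sigma=\bar HA/A$. Given $B$ and $\Sigma$, the number of $\bar H$ is either zero or the number of cocycles $\Sigma\to A/B$.

The $\Sigma$-module $A/B$ has a filtration whose factors $B_p$ are quotients of the $A_p$. The number of cocycles is at most the product of the numbers for the $B_p$. A subgroup $\Sigma_p$ of bounded index acts trivially on $B_p$. A cocycle into $B_p$ is determined by its values on a transversal of $\Sigma_p$ and by its restriction to $\Sigma_p$, which is a homomorphism. As $B_p$ has bounded rank, this leaves at most $(|B_p||\Sigma|)^{O(1)}$ cocycles. Multiplying over $p$ proves the claim.

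Let $(x_i)$ list the orders of all the cyclic groups above, and put $\lambda_m=\#\{i:m\mid x_i\}$. The list has length $O(t)$, no integer occurs in it more than boundedly often, and by Theorem \ref{t5}
\[|\lambda|=\sum_i\log x_i\le T/R+O(t),\qquad|\lambda|\ll T.\]
Lemma \ref{ab} now gives
\begin{equation}\label{reduced}
\log C_n(\Gamma)\le F(\lambda,N-T)+O\Big(\frac{t'N}{\log N}+N\log N\Big).
\end{equation}

\textbf{Step 4.} We may assume that $\log C_n(\Gamma)\ge\Psi(N)$. Then \eqref{reduced} and Theorem \ref{t3} give hypothesis (a) of Proposition \ref{key}. They also give $T\ge\sqrt N$, because $F(\lambda,N-T)\ll|\lambda|^2\ll T^2$.

To verify (b), let $Z(b)\le N$ and $\alpha=1+1/\log N$. By \eqref{Zstar},
\[\sum_{x\ge1}f_b(x)x^{-\alpha}\le\zeta(\alpha)Z^*(b)\ll N\log N.\]
Apply the inequality $\log x\le x$ to $f_b(x_i)x_i^{-\alpha}(\log N)^{-2}$ and sum over $i$. This gives
\[
\ip b\lambda=\sum_i\log f_b(x_i)\le\alpha|\lambda|+O(t\log\log N+N/\log N)\le T/R+o(N).
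\]
Let $(b,\tau)$ be the pair given by the proposition, and write $f=f_b$. Since $\tau b_m\le\lambda_m\ll t$, the entries $b_m$ are bounded.
\medskip

\textbf{Step 5.} Let $e_p=\gcd(p^{j_0}-1,M(b))$, and call $p$ \emph{exceptional} if $p\le N^{1-\delta}e_p$. There are $N^{o(1)}$ divisors $e$ of $M(b)$, and for each of them $x^{j_0}\equiv1\bmod e$ has $N^{o(1)}$ solutions. So there are at most $N^{1-\delta+o(1)}$ exceptional primes.

Let $\Pi_p=\sum\log f(x_i)-T_p/R$, where the sum is over the $x_i$ belonging to $p$. For every $p$ we have $\Pi_p\le O(|b|)=O(\log N)$. If $p$ has type I, then
\[\Pi_p\le r\log\frac{f(p-1)}p\le a(p)\log^+\frac{f(p-1)}p .\]
Suppose that $p$ has type II and is not exceptional. Then $p>N^{1-\delta}$, and by \eqref{Zstar}
\[f(p^{j_0}-1)=f(e_p)\le e_pZ^*(b)\ll pN^\delta\le p^{1+1/(4R)}.\]
The numbers $\Phi_j(p)$ with $j\mid j_0$ have bounded pairwise greatest common divisors, and the $b_m$ are bounded. Hence
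\[\sum_jd_j\log f(\Phi_j(p))\le d\Big(1+\frac1{4R}\Big)\log p+O(1).\]
The second index bound in (II) now yields
\[\Pi_p\le a(p)\log^+\frac{f(p-1)}p-\frac{\log p}{4R}+O(1).\]

\textbf{Step 6.} Sum these inequalities over $p$, and use Lemma \ref{primes} and $T=RZ(b)$. For some constant $c>0$ we obtain
\[\ip b\lambda=Z(b)+\sum_p\Pi_p\le L(b)-ct'\log N+O(N^{1-\delta+\eps}).\]
Therefore
\[F(\lambda,N-T)\le V(b,\tau)-c\tau t'\log N+O(N^{2-\delta+\eps}).\]
As $\tau\asymp N/\log N$, the negative term absorbs the term in $t'$ of \eqref{reduced}. Since $V(b,\tau)\le\Psi(N)$, Theorem \ref{t2}\textbf{A} follows. $\square$

\section{Theorem \ref{t5}: subgroups of groups of Lie type}\label{finite}

In this section all bounds depend only on $\dim\bG$. For standard facts on tori and centralizers see \cite[Chapter 3]{Ca}.

\subsection{A torus attached to $H$}
By the Borel--Tits theorem \cite{BT} there is a parabolic $\Fp$-subgroup $\mathbf P$, possibly $\bG$ itself, which contains $H$ and whose unipotent radical $\mathbf U$ contains $O_p(H)$. Let $\bL$ be a Levi factor defined over $\Fp$. We regard $\tilde H=H/O_p(H)$ as a subgroup of $\bL(\Fp)$. Let $A_0$ be the centre of the normal subgroup given by Theorem \ref{lp}. It is a normal abelian $p'$-subgroup of $\tilde H$ of bounded rank, and its image in $H/H^+$ has bounded index.

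A subgroup of bounded index in $A_0$ lies in a maximal torus of $\bL$. This is clear if $A_0$ is central. Otherwise, the centralizer of a non-central element of $A_0$ has boundedly many components and a reductive identity component of smaller dimension, and we use induction. So a bounded power $A_1$ of $A_0$ lies in a maximal torus $\bT_0$.

The connected centralizer $\mathbf C$ of $A_1$ in $\bL$ is generated by $\bT_0$ and the root subgroups for the roots trivial on $A_1$. Its centre contains $A_1$ and has boundedly many components. Put
\[\bT=Z(\mathbf C)^\circ,\qquad\bM=Z_\bG(\bT).\]
Both groups are defined over $\Fp$ and normalized by $\tilde H$, and a bounded power of $A_0$ lies in $\bT(\Fp)$. Since $Z(\bL)^\circ\le\bT$, we have $\mathbf C\le\bM\le\bL$ and $Z(\bM)^\circ=\bT$. Over $\overline{\mathbb F}_p$ the group $\bM$ is a Levi subgroup of $\bG$. It has bounded index in $N_\bG(\bT)$, so $|H|\ll p^{\dim\mathbf U+\dim\bM}$. In other words
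\begin{equation}\label{codim}
[\bG(\Fp):H]\gg p^c,\qquad c=\tfrac12(\dim\bG-\dim\bM)+\tfrac12(\dim\bL-\dim\bM).
\end{equation}

Frobenius acts on the character lattice $\mathcal X$ of $\bT$ as $p\psi$ with $\psi$ of finite order, and $\bT(\Fp)\simeq\mathcal X/(p\psi-1)\mathcal X$. Let $\prod\Phi_j^{n_j}$ be the characteristic polynomial of $\psi$. Up to isomorphism there are boundedly many pairs $(\mathcal X,\psi)$, so $\mathcal X$ contains $\bigoplus\Z[\zeta_j]^{n_j}$ with bounded index. Hence a subgroup of bounded index in $\bT(\Fp)$ is a quotient of $\prod(\Z/\Phi_j(p))^{n_j}$. A section of a finite abelian group is isomorphic to a quotient of it. So the image of a suitable bounded power of $A_0$ is a normal subgroup of bounded index in $H/H^+$ which is a quotient of $\prod(\Z/\Phi_j(p))^{n_j}$.

\subsection{The index of $H$}
Let $\bG_v$ be the $\Fp$-simple factors of $\bG$. The groups $\bL$, $\bM$ and $\bT$ decompose accordingly, and $c=\sum c_v$. Call $v$ \emph{principal} if $\bG_v$ has ratio $R$ and $\bT_v$ is a split maximal torus of $\bG_v$. Let $d(v)$ be the largest multiplicity of an eigenvalue of $\psi$ on the characters of $\bT_v$.

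\begin{lemma}\label{cv}
We have $c_v\ge R\dim\bT_v$. If $v$ is not principal, then also $c_v\ge(R+\frac12)d(v)$.
\end{lemma}
\begin{proof}
We may assume that $\bT_v\ne1$. Over $\overline{\mathbb F}_p$ the group $\bG_v$ is a product of $e$ simple groups, of rank $l'$ and ratio $R'$, which Frobenius permutes cyclically. The torus $\bT_v$ meets each of them in the same dimension $r'\ge1$. An eigenvector of $\psi$ is determined by its first component, so $d(v)\le r'$.

In one of the $e$ factors, let the components of the Dynkin diagram of $\bM$ have ranks $l_i$ and ratios $R_i$. Then $l'=r'+\sum l_i$, and
\[c_v\ge\tfrac12(\dim\bG_v-\dim\bM_v)=e\Big(R'r'+\sum_i(R'-R_i)l_i\Big).\]
Adding a node to a connected diagram, keeping it connected, increases the height of the highest root and hence the Coxeter number. Thus $R'-R_i\ge(l'-l_i)/2\ge r'/2$, and $R'\ge(l'+1)/2$. This proves the first assertion. It also proves the second if $e\ge2$, or $R'>R$, or $\bM_v$ is not a torus.

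In the remaining case $\bT_v$ is a maximal torus and $c_v\ge Rl'\ge(R+\frac12)(l'-1)$. So we may assume that $d(v)=l'$, which means that $\psi$ acts as $\pm1$. Since $v$ is not principal, the sign is minus and $\bT_v$ is anisotropic. The Levi factor of a proper parabolic $\Fp$-subgroup has a non-trivial split central torus. Hence $\bL_v=\bG_v$, and \eqref{codim} gives $c_v=2Rl'$.
\end{proof}

Let $r\le a$ be the sum of the ranks of the principal factors. Put $d_1=n_1-r$, and $d_j=n_j$ for $j>1$. By Lemma \ref{cv},
\[c\ge Rr+R\sum_jd_j\varphi(j)\quad\text{and}\quad c\ge Rr+(R+\tfrac12)d.\]
So (II) holds if $d\ge1$.

Let $d=0$. Then $\bM=\bT\times\bG'$, where $\bG'$ is the product of the non-principal factors. If $\bL\ne\bM$, then $c\ge Rr+1$ by \eqref{codim}, and (II) holds. If $\bL=\bM$, then
\[[\bG(\Fp):H]\ge p^{Rr}[\bL(\Fp):\tilde H].\]
The group $\bG'(\Fp)$ is generated by $p$-elements, so its proper subgroups have index at least $p$. Hence (II) holds unless $\tilde H\ge\bG'(\Fp)$. In that case $H/H^+$ embeds in $\bT(\Fp)\simeq(\Z/(p-1))^r$, and (I) holds. Theorem \ref{t5} is proved. $\square$

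\section{The extremal problem}\label{extremal}

Put $s=1/\sigma>2$, let $Y$ and $y$ be as in Theorem \ref{t3}, and set
\[w(z)=\sigma^2(z^2+z/R)=z-1+(1-\sigma z)^2,\qquad g(q)=\log\frac q{q-1}+q^{1-s}.\]

\subsection{The local factors}
Let $\pi_0=(q-2)/(q-1)$, and $\pi_j=1$ for $j\ge1$. Then \eqref{beta} can be written as
\begin{equation}\label{terms}
\exp\beta_q(z)=\sum_{j\ge0}\pi_j\,q^{-\sum_{i\le j}(1-\sigma z_i)^2-\sum_{i>j}w(z_i)} .
\end{equation}
Let $J=J_q$ be the number of entries $z_i\ge1$. Define the \emph{penalty}
\[P_q=\log q\Big(\sum_{i\le J}(1-\sigma z_i)^2+\sum_{i>J}w(z_i)\Big).\]
The $j$-th term of \eqref{terms} is $e^{-P_q}t_j$, where
\[t_j=\pi_jq^{-\sum_{j<i\le J}(z_i-1)}\quad(j\le J),\qquad t_j=q^{-\sum_{J<i\le j}(1-z_i)}\quad(j>J).\]
Note that $\sum t_j\ge1$. Only $O(P_q/\log q)$ entries lie between $1/2$ and $3/2$, so
\begin{equation}\label{decay}
t_j\le\min\big(1,\ e^{O(P_q)}q^{-|j-J|/2}\big).
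\end{equation}

\begin{lemma}\label{local}
\textup{(i)} For every tower, $\beta_q(z)\le g(q)1_{J\ge1}-P_q/2+O(q^{-s})$.

\textup{(ii)} Both $\beta_q$ and $\beta_q(s,0,0,\dots)$ equal $g(q)+O(q^{-s})$.

\textup{(iii)} If $P_q\ll1$, then $\log q\sum_jt_j\sum_{i>j}z_i\ll P_q+q^{-s/2}$.
\end{lemma}
\begin{proof}
We have $\beta_q(z)=\log\sum t_j-P_q$, and $\sum t_j\ll1+P_q$ by \eqref{decay}. This gives (i) when $P_q$ exceeds a suitable constant. If both $P_q$ and $q$ are bounded, then so are the $z_i$, and (i) and (iii) follow from \eqref{decay}.

So let $P_q\ll1$ and let $q$ be large. Since $\log q\sum_{i>J}z_i\ll P_q$,
\[\sum_{j>J}t_j\le\frac{1+O(P_q)}{q-1}\le\frac1{q-1}+\frac{P_q}4.\]
This proves (i) when $J=0$. For $i\le J$ we have $|z_i-s|\le s\sqrt{P_q/\log q}$. Hence $t_j\le\varrho^{J-j}$ for $j<J$, where
\[\varrho=q^{1-s}\exp\big(s\sqrt{P_q\log q}\big)=q^{1-s+o(1)}.\]
Now $\varrho-q^{1-s}\le s\varrho\sqrt{P_q\log q}\le P_q/4+s^2\varrho^2\log q$, and $\varrho^2\log q\ll q^{-s}$ because $s>2$. Altogether
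\[\sum_jt_j\le\frac q{q-1}+q^{1-s}+\frac{P_q}2+O(q^{-s}),\]
which proves (i). The sum in (iii) is $O(P_q+\varrho\log q)$, and $s-1>s/2$. Finally, (ii) follows from (i) and from the formula
\begin{equation}\label{single}
\beta_q(z_1,0,0,\dots)=\log\frac q{q-1}+\log\big(1+(q-2)q^{-z_1}\big)-(1-\sigma z_1)^2\log q.
\end{equation}
\end{proof}

Now let $b$ be a weight. We write $\beta_q(b)$, $J_q$ and $P_q$ for the quantities attached to its tower at $q$, and put
\begin{gather*}
D=\sigma^2\big(\ip bb+|b|/R\big),\qquad Q=\sum_qJ_q\log q\ll D,\qquad P=\sum_qP_q,\\
\Theta=P+\sum_{b_m\ge1}\Lambda(m)|1-\sigma b_m|\le P+\sqrt{PQ}.
\end{gather*}
Comparing term by term, we find
\begin{equation}\label{moments}
|b|=\sigma\ip bb+O(\Theta),\qquad D=(1-\sigma)|b|+O(\Theta)=(s-1)Q+O(\Theta).
\end{equation}
Under $du$ the valuations $v_q(u-1)$ are independent, and $v_q(u-1)=j$ with probability $\pi_jq^{-j}$. Hence, by Lemma \ref{local}(i),
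\begin{equation}\label{logZ}
\log Z^*(b)=D+\sum_q\beta_q(b)\le D-P/2+O(\log(2+D)).
\end{equation}
Under the \emph{tilted} probability measure $f_b(u-1)\,du/Z^*(b)$ the valuations are still independent, and $v_q(u-1)=j$ with probability $t_j/\sum_it_i\le t_j$.

\subsection{Nearly optimal pairs}
For a pair $(b,\tau)$ with $b\ne0$, define $N'$ and $\eta$ by
\[N'=RZ(b)+\tau|b|,\qquad\tau=(1+\eta)\frac{\sigma^2N'}{2RD}.\]
Then
\begin{equation}\label{square}
\tau Z(b)-\tau^2\ip bb=\frac{\tau N'}R-\frac{\tau^2D}{\sigma^2}=\frac{\gamma N'^2}D(1-\eta^2).
\end{equation}
Also $\Li(x)\log x=x+O(x/\log2x)$ for $x\ge1$. Treating $f_b\le\sqrt N$ and $f_b>\sqrt N$ separately, we get
\begin{equation}\label{LZ}
L(b)=Z(b)+O(N/\log N)\quad\text{if }Z(b)\le N.
\end{equation}

\begin{lemma}\label{stable}
Let $(b,\tau)$ be admissible, with value at least $(\gamma-o(1))N^2/\log N$. Then $N'\sim N$, $D\sim\log N$, $\eta=o(1)$, and
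\[|b|\sim\sigma\ip bb\sim\frac{\log N}{1-\sigma},\qquad\tau|b|\sim\delta N,\qquad Z(b)\asymp N.\]
\end{lemma}
\begin{proof}
Since $L(b)>0$, we have $|b|\ge\log2$ and so $\tau\ll N$. As $V\ll\tau Z(b)$, it follows that $Z(b)\gg N/\log N$. By \eqref{logZ}, $D\ge(1-o(1))\log N$. By \eqref{square} and \eqref{LZ},
\begin{equation}\label{crude}
V=\frac{\tau}R\Big(N'+O\Big(\frac N{\log N}\Big)\Big)-\frac{\tau^2D}{\sigma^2}\le\frac\gamma D\Big(N'+O\Big(\frac N{\log N}\Big)\Big)^2.
\end{equation}
This forces $N'\sim N$ and $D\sim\log N$, and then $\eta=o(1)$. Now \eqref{logZ} gives $P=o(\log N)$, so $\Theta=o(\log N)$. The remaining assertions follow from \eqref{moments}.
\end{proof}

\begin{lemma}\label{master}
Suppose that $N'\sim N$, $D\sim\log N$, $\eta=o(1)$ and $P\ll1$. Put $\omega=|\eta|+(1+\Theta)/Y$. Then
\[
\frac{\gamma N'^2}{V(b,\tau)}=\log\frac{N'}{2eR(1-\sigma)}+\log\frac{Z^*(b)}{Z(b)}-\sum_q\beta_q(b)+(1+o(1))D\eta^2+O(\omega).
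\]
\end{lemma}
\begin{proof}
Here $\Theta\ll\sqrt Y$, so $\omega=o(1)$. By \eqref{moments},
\begin{equation}\label{sizes}
|b|=\frac{(1+O(\omega))D}{1-\sigma},\qquad Z(b)=\frac{N'-\tau|b|}R=\frac{(1+O(\omega))N'}{2R(1-\sigma)}.
\end{equation}
Write $f=f_b(u-1)$. By Lemma \ref{local}(iii), the non-negative function $|b|-\log f$ has bounded mean under the tilted measure. Where $f>\sqrt N$ we have
\[\Li(f)\log f-f=\frac f{|b|}+O\Big(\frac{f\,(1+|b|-\log f)}{Y^2}\Big).\]
The other $u$ contribute $O(\sqrt N)$ to the integrals. By \eqref{Zstar} it follows that $L(b)-Z(b)=(1+O(1/Y))Z(b)/|b|$. Together with \eqref{square} and \eqref{sizes} this gives
\[V=\frac{\gamma N'^2}D\Big(1-\eta^2+\frac{1+O(\omega)}D\Big).\]
Thus $\gamma N'^2/V=D-1+(1+o(1))D\eta^2+O(\omega)$. It remains to substitute $D=\log Z^*(b)-\sum\beta_q(b)$ and to use \eqref{sizes} once more.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
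Let $\mathcal B=\sum_{q\le y}\beta_q$, so that $\mathcal B\ll\log Y$. Call a prime $q$ \emph{small} if $q\le Y^\sigma$.
\medskip

\textbf{(a) A good pair.} For each small $q$ choose a tower with $\beta_q(z)\ge\beta_q-1/Y$. By \eqref{terms}, $\beta_q(z)$ does not decrease if we replace each $z_i$ by $\min(z_i,s)$ and then insert entries $s$ at the front. So we may assume that $J\ge J^0:=\lceil2\log Y/\log q\rceil$. By Lemma \ref{local}(i) and (ii), any tower with $\beta_q(z)\ge\beta_q-O(1/Y)$ has $P_q\ll q^{-s}+1/Y$.

Now delete the first $J-J^0$ entries. In \eqref{terms} this loses at most the terms with $j\le J-J^0$, which by \eqref{decay} make up a proportion $O(1/Y)$ of the sum. So the resulting tower has
\[J_q=J^0,\qquad\beta_q(z)=\beta_q+O(1/Y),\qquad P_q\ll q^{-s}+1/Y.\]
Together these towers contribute $O(1)$ to $P$ and $O(Y^\sigma)$ to each of $Q$, $D$ and $\Theta$.

For a prime $x\le2Y$, let $b$ consist of these towers and of the towers $(s,0,0,\dots)$ for $Y^\sigma<q\le x$. By \eqref{decay}, the event $u\not\equiv1\bmod c_0$ has tilted probability $O(1/Y)$. Hence $Z(b)=(1+O(1/Y))\kappa Z^*(b)$.

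There is a unique $\tau$ for which $\eta=0$, and for this $\tau$
\[N'=RZ(b)\Big(1-\frac{\sigma^2|b|}{2RD}\Big)^{-1}\asymp Z^*(b).\]
Thus $\log N'=(s-1)\theta(x)+O(Y^\sigma)$, and moving $x$ to the next prime changes $\log N'$ by $O(\log Y)$. Since $(s-1)Y=\log N$, we can choose $x$ with $\theta(x)=Y+O(Y^\sigma)$ and $0\le\log(N/N')\ll\log Y$.

Next raise $b_q$ from $s$ to $s+\alpha$ for $x/2<q\le x$. This increases $\log Z^*(b)$ by $\gg\alpha Y$. By continuity some $\alpha\ll(\log Y)/Y$ makes $N'=N$, with $\eta=0$ as before. By \eqref{single}, the change in $P$ and in $\sum\beta_q(b)$ is $O((\log Y)^2/Y)$. So $P\ll1$ and $\Theta\ll Y^\sigma$ still hold. Moreover $\sum_{q>Y^\sigma}q^{-s}\ll Y^{\sigma-1}$, so Lemma \ref{local}(ii) gives $\sum\beta_q(b)=\mathcal B+O(Y^{\sigma-1})$. By Lemma \ref{master},
\begin{equation}\label{half}
\frac{\gamma N^2}{\Psi(N)}\le\log\frac N{2e\kappa R(1-\sigma)}-\mathcal B+O(Y^{\sigma-1}).
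\end{equation}

\textbf{(b) No pair is better.} The first lines of the proof of Lemma \ref{stable} show that $\Psi(N)$ is finite. Let $(b,\tau)$ be admissible with value $V\ge\Psi(N)-1$. By \eqref{half}, Lemma \ref{stable} applies. From \eqref{crude} and \eqref{half} we get $D\le\log N-\mathcal B+O(1)$. Hence $\sum\beta_q(b)\ge\mathcal B-O(1)$ by \eqref{logZ}.

Let $\xi=g(y)/\log y\asymp1/(Y\log Y)$. Since $g(q)/\log q$ is decreasing,
\begin{equation}\label{mult}
g(q)1_{J_q\ge1}\le\xi J_q\log q+(g(q)-\xi\log q)1_{q\le y}.
\end{equation}
Summing this and using Lemma \ref{local}, we get $\sum\beta_q(b)\le\mathcal B-P/2+O(1)$. Therefore $P\ll1$ and $D=\log N+O(\log Y)$. By \eqref{moments}, $Q-Y\ll\Theta+\log Y$.

Let $Q_0$ be the contribution of the small primes to $Q$, and $P_1$ that of the other primes to $P$. By the Cauchy--Schwarz inequality, $\Theta\ll1+\sqrt{Q_0}+\sqrt{YP_1}$. We now use $\beta_q(b)\le\beta_q$ for small $q$, and Lemma \ref{local} with \eqref{mult} for the others. The result is
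\[\sum_q\beta_q(b)\le\mathcal B+\xi(Q-Y)-\xi Q_0-P_1/2+O(Y^{\sigma-1}).\]
So Lemma \ref{master} and \eqref{Zstar} give
\begin{align*}
\frac{\gamma N'^2}V\ge{}&\log\frac{N'}{2e\kappa R(1-\sigma)}-\mathcal B+\frac{D\eta^2}2+\xi Q_0+\frac{P_1}2\\
&-O\Big(|\eta|+\frac{\sqrt{Q_0}}Y+\sqrt{\frac{P_1}Y}+Y^{\sigma-1}\Big).
\end{align*}
Completing squares, the first three error terms are absorbed by $D\eta^2/2$, $\xi Q_0/2$ and $P_1/2$, at a cost $O((\log Y)/Y)$. Replacing $N'$ by $N\ge N'$ increases the left side by at least $\log(N/N')$. Hence
\[\frac{\gamma N^2}V\ge\log\frac N{2e\kappa R(1-\sigma)}-\mathcal B+\frac{\xi Q_0}2-O(Y^{\sigma-1}).\]
With \eqref{half} this proves Theorem \ref{t3}. It also shows that
\begin{equation}\label{short}
P\ll1\quad\text{and}\quad Q_0\ll Y^\sigma\log Y
\end{equation}
for every admissible pair with value at least $\Psi(N)-1$. $\square$

\subsection{Proof of Proposition \ref{key}}\label{keypf}
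Let $\nu$ and $\xi$ be as in \eqref{nu}, so that $F:=F(\lambda,N-T)=\ip\nu{\lambda-\nu}$. By (a), $\nu\ne0$. So we can write $\nu=\tau b$ with $RZ(b)=T$. This pair is admissible, and $D\gg\log N$ by \eqref{logZ}. By (b) and \eqref{square},
\[0<F\le\tau(Z(b)+o(N))-\tau^2\ip bb\le(1+o(1))\frac{\tau N}R-\frac{\tau^2D}{\sigma^2}.\]
Hence $\tau\ll N/\log N$, and \eqref{LZ} gives $V(b,\tau)\ge F-o(N^2/\log N)$. So Lemma \ref{stable} applies, and only the bound for $M(b)$ remains to be proved.

By \eqref{nu} and Lemma \ref{stable},
\[\xi|\nu|=\ip\nu{\lambda-2\nu}=F-\tau^2\ip bb\ge\Big(1-\frac\sigma{1-\sigma}-o(1)\Big)\frac{\gamma N^2}{\log N}.\]
As $\sigma<1/2$ and $|\nu|\le N$, we get $\xi\gg N/\log N$.

Suppose that $M'\mid M(b)$ has at most $\sqrt N$ divisors. Let $b'$ be the indicator function of the prime powers dividing $M'$. By \eqref{Zstar}, $Z^*(b')$ is the number of divisors of $M'$. So (b) gives $\xi\log M'\le\ip{b'}\lambda\ll N$. Thus $M'\le N^{O(1)}$, and $M'$ has in fact only $N^{o(1)}$ divisors. Multiplying by a prime at most doubles the number of divisors. So we can climb from $M'=1$ to $M'=M(b)$, and $M(b)\le N^{O(1)}$. $\square$

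\section{The lower bound}\label{lower}

We first note that
\begin{equation}\label{lip}
0\le\Psi(N)-\Psi(N-x)\ll xN\qquad(1\le x\le\delta N/2).
\end{equation}
Indeed, take an admissible pair with value at least $\Psi(N)-1$, so that $\tau|b|\sim\delta N$, and multiply $\tau$ by $1-x/(\tau|b|)$. The new pair is admissible for $N-x$. Since $V$ is concave in $\tau$ and vanishes at $0$, its value is multiplied by at least the same factor.

We also need the inequality
\begin{equation}\label{bath}
\int\Li(f_{b_0}(u-1))\log f_b(u-1)\,d\mu\le Z(b_0)+L(b)-Z(b)+O(1),
\end{equation}
valid for any two weights. It holds because, for fixed $x'\ge1$, the function $\Li(x)\log x'-\max(x-2,0)$ is largest at $x=x'$.

\begin{lemma}\label{regular}
There is an admissible pair $(b,\tau)$ with $b$ regular, $\tau\asymp N/\log N$ and $V(b,\tau)\ge\Psi(N)-O(N)$.
\end{lemma}
\begin{proof}
Let $(b_0,\tau_0)$ be admissible with value at least $\Psi(N)-1$, and put $T=RZ(b_0)\asymp N$. Define a weight $\lambda$ by
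\[\lambda_m=\int_{m\mid u-1}\Li(f_{b_0}(u-1))\,d\mu\quad\text{if }m\mid M(b_0),\qquad\lambda_m=0\quad\text{otherwise}.\]
Taking $\nu=\tau_0b_0$ shows that $F(\lambda,N-T)\ge V(b_0,\tau_0)$. For every $b$, the left side of \eqref{bath} is at least $\ip b\lambda$. By \eqref{LZ}, both hypotheses of Proposition \ref{key} hold. The resulting pair has $Z(b)=Z(b_0)$, so $\ip b\lambda\le L(b)+O(1)$ by \eqref{bath}. Hence $V(b,\tau)\ge F(\lambda,N-T)-O(\tau)$.
\end{proof}

As in \cite{Lu} and \cite{GLP}, we count subgroups of a product of Borel subgroups. The construction of \cite{GLP} corresponds to a weight supported on a single prime.

Apply Lemma \ref{regular} with $N_1=N-N^{1-\delta+2\eps}$ in place of $N$, and let $\mathcal P$ be as in Lemma \ref{primes}. For each $p\in\mathcal P$ with $p>p_0$, choose a Borel subgroup in every split factor of $\bG(\Fp)$ of ratio $R$. Let $B\le K$ be the intersection of their preimages. Then
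\[\log[K:B]=\sum_{p\in\mathcal P}a(p)\big(R\log p+O(1/p)\big)=RZ(b)+O(N^{1-\delta+\eps}).\]
So the subgroups of index at most $e^{\tau|b|}$ in $B$ have index at most $n$ in $K$. The group $B$ maps onto $A=\prod_{p\in\mathcal P}(\Z/(p-1))^{a(p)}$, and $\log|A|\ll N$. By Lemmas \ref{ab} and \ref{primes},
\begin{align*}
\log C_n(\Gamma)&\ge\tau\sum_{p\in\mathcal P}a(p)\log f_b(p-1)-\tau^2\ip bb-O(N)\\
&\ge\Psi(N_1)-O(N^{2-\delta+\eps}).
\end{align*}
In view of \eqref{lip}, Theorem \ref{t2}\textbf{B} follows. $\square$

\subsection{Corollary \ref{zeros}}
By Theorem \ref{t2} we may replace $\Psi(N)$ by $\log C_n(\Gamma)$ in Theorem \ref{t3}. Under the Riemann Hypothesis, Nicolas \cite[Proposition 2.1]{Ni} proved that
\[\sum_{q\le y}\log\frac q{q-1}=\gamma_0+\log\log\theta(y)+\frac{2+W(y)}{\sqrt y\log y}+O\Big(\frac1{\sqrt y\log^2y}\Big).\]
We have $\theta(y)=Y+O(\log Y)$ and $y=Y+O(\sqrt Y\log^2Y)$. Also $W(y)-W(Y)\ll|\log(y/Y)|^{1/2}$, because $\sum|\rho|^{-3/2}$ converges. So both $\theta(y)$ and $y$ may be replaced by $Y$ on the right. By Lemma \ref{local}(ii) and partial summation,
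\[\sum_{q>y}\Big(\beta_q-\log\frac q{q-1}\Big)=\int_Y^\infty\frac{x^{1-s}}{\log x}\,dx+O(Y^{3/2-s}\log^2Y).\]
Both $3/2-s$ and $\sigma-1$ are less than $-1/2$, and the corollary follows. $\square$

\section{Lattices in Lie groups}\label{lattices}

Let $\Gamma$ be as in Theorem \ref{t4}. By the Arithmeticity Theorem of Margulis \cite{Ma}, it is abstractly commensurable with a group $G(\mathcal O_S)$ as in the Introduction; see \cite[\S5]{LN}. We define $\mu$, $\kappa$ and $\Psi$ from this group. As the congruence kernel is finite, the profinite groups $\hat\Gamma$ and $K$ have isomorphic open subgroups.

If $K''$ is open of index $c$ in a profinite group $K'$, then every subgroup of $K'$ is a union of at most $c$ cosets of its intersection with $K''$. Hence, counting open subgroups,
\[s_{n/c}(K'')\le s_n(K')\le(cn)^cs_n(K'').\]
By \eqref{lip}, the estimate of Theorem \ref{t2} holds for $K'$ if and only if it holds for $K''$. This proves Theorem \ref{t4}. $\square$

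\subsection{Theorem \ref{t1}}
If $\Gamma$ is a non-uniform lattice in the simple group $H$, then $G$ is $k$-isotropic, $k$ has a single archimedean place, and the congruence kernel is finite (\cite[Theorem 9.17]{PR}; see \cite[\S5.1]{LN}). This gives (i). In case (ii) we have $E=k=\Q$, so $d\mu=l\,du$ for every $\Gamma$, and (ii) follows from (i).

For (iii), let $\Gamma_1$ come from the split $\Q$-form of $H$. Let $\Gamma_2$ come from a quasi-split outer form which splits over a real quadratic field. Both are non-uniform lattices in $H$. Here $d\mu_1=l\,du$, and $\mu_2$ is the restriction of $\mu_1$ to a subgroup of index two, defined by congruences modulo some $c_0$. Put $\mu_3=\mu_1-\mu_2$, and let subscripts indicate the measure used. By (i) it suffices to prove that
\[\Psi_1(N)-\Psi_2(N)\ge N^{2-o(1)}.\]

Let $(b_0,\tau_0)$ be admissible for $\mu_2$, with value at least $\Psi_2(N)-1$. Choose $\tau\ge\tau_0$ so that $b=\tau_0b_0/\tau$ satisfies $Z_1(b)=Z_2(b_0)\asymp N$. Then $(b,\tau)$ is admissible for $\mu_1$. By \eqref{bath} for $\mu_2$,
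\[V_1(b,\tau)-V_2(b_0,\tau_0)=\tau L_1(b)-\tau_0L_2(b_0)\ge\tau\big(L_3(b)-Z_3(b)-O(1)\big).\]
We have $\tau\gg N/\log N$ and $\log f_b\le|b|\ll\log N$. Also $\Li(x)\log x-x\gg x/\log x$ for large $x$. So it is enough to show that $Z_3(b)\ge N^{1-o(1)}$.

Write $f_b=f'f''$, where $f'$ is the contribution of the primes dividing $c_0$. By \eqref{short} applied to $b_0\ge b$, we have $0\le\log f'\ll1+Q_0=o(\log N)$. Under $du$, the function $f''(u-1)$ is independent of $u\bmod c_0$. Therefore
\[Z_3(b)\ge\frac l2\int f''(u-1)\,du\ge N^{-o(1)}Z_1(b)=N^{1-o(1)}.\]
Theorem \ref{t1} is proved. $\square$

\section{Concluding remarks}\label{remarks}

The main term in Theorem \ref{t2} cannot be replaced by an expression like the one in \eqref{old}. Indeed, under GRH no logarithmico-exponential function of $n$ approximates $\log C_n(\Gamma)$ with relative error $o(Y^{-3/2}/\log Y)$. Otherwise Corollary \ref{zeros} would express $W(Y)+o(1)$ as an element of a Hardy field, since integrals can be adjoined to such fields \cite{Ro}. Then $W(Y)$ would have a limit. But it is a non-constant almost periodic function of $\log Y$.

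Theorem \ref{t3} also measures the dependence on the lattice when a power saving fails. For two lattices of the same group, as in Theorem \ref{t4},
\[\frac{\log s_n(\Gamma_1)}{\log s_n(\Gamma_2)}=1+(1+o(1))\frac{\log(\kappa_1/\kappa_2)}{\log\log n}+O\big((\log\log n)^{\sigma-2}\big).\]
If $H$ is absolutely simple and not of type $D_4$, then $\kappa=l$ for all its non-uniform lattices, and only the last term is present.

We do not know whether the exponent $\delta$ is optimal. In Lemma \ref{primes} it is exactly the square root error which GRH gives for primes of size $N^{1/(1-\sigma)}$ in a single progression. A larger exponent by this method would need more than GRH is known to imply about such primes, as well as a finer form of Theorem \ref{t5}.

\end{document}
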